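# A short proof of the continuity of the stabilizer map on Gleason complete flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Boudec and Tsankov proved that the stabilizer map of a Gleason complete flow of a locally compact group is continuous. We give a short proof using only point-set topology. Its main step is the choice of one maximal open set inside a suitable neighbourhood of the given point. The same argument characterizes the points of continuity of the stabilizer map for any continuous action of a locally compact group on a Hausdorff space.

## 1. Introduction

All groups and spaces are Hausdorff. A *$G$-space* is a space with a jointly continuous action of the topological group $G$, and a *$G$-flow* is a compact $G$-space. A continuous equivariant surjection $\rho\colon Y\to X$ of $G$-flows is an *irreducible extension* if every nonempty open subset of $Y$ contains a fibre of $\rho$. The flow $X$ is *Gleason complete* if every irreducible extension of $X$ is injective. Equivalently, $X$ is its own universal irreducible extension.

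For $G$ locally compact, the space $\operatorname{Sub}(G)$ of closed subgroups carries the Chabauty topology. This topology is generated by the sets $\{H:H\cap K=\emptyset\}$ with $K\subseteq G$ compact and $\{H:H\cap O\ne\emptyset\}$ with $O\subseteq G$ open.

**Theorem A** (Le Boudec–Tsankov [LT, Theorem 1.1]). *Let $G$ be a locally compact group and let $X$ be a Gleason complete $G$-flow. Then the stabilizer map $X\to\operatorname{Sub}(G)$, $x\mapsto G_x$, is continuous.*

### Previous work

For discrete $G$, Theorem A is Frolík's theorem [F] that the fixed points of a homeomorphism of a compact extremally disconnected space form an open set. Arhangel'skii [A] gave a very short proof of that result.

For the greatest ambit, Theorem A amounts to Veech's theorem [V] that $G$ acts freely on it. Simpler proofs of Veech's theorem were given by Pym [P] and by Kechris, Pestov and Todorčević [KPT]. Matte Bon and Tsankov [MT] adapted the graph-colouring argument of [KPT] to the Samuel compactifications of the spaces $G/H$.

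The only proof of the full theorem that I know of is the one in [LT, §§2–4]. It has three stages.

1. It reduces to $\sigma$-compact groups and obtains a proper normal pseudo-norm from the theorems of Kakutani–Kodaira and Struble.
2. It shows that certain distance functions on $X$ are continuous, using Baire category and the Yosida representation theorem.
3. It determines a number $n$ of colours from two packing estimates, chooses a maximal $n$-tuple of separated open sets, and builds from them a separating map $X\to\mathbb R^n$.

### What is new

For $S\subseteq G$, write
$$F(S)=\{y\in X: G_y\cap S\neq\emptyset\}=\{y\in X:y\in Sy\}$$
for the set of points fixed by *some* element of $S$. Our proof passes through the following property of a $G$-space $X$:

$$OU\cap U=\emptyset\ \Longrightarrow\ \overline U\cap F(O)=\emptyset\qquad\text{for all open }O\subseteq G,\ U\subseteq X.\tag{$*$}$$

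Section 2 contains the new argument, which shows that $(*)$ implies continuity of the stabilizer map. As in the discrete case [A], we take a maximal open set that is moved off itself. The new step is to shrink the space first, to a neighbourhood of $x$ whose closure avoids a certain compact piece of the orbit of $x$. After that one open set suffices, and no colouring or counting is needed.

Section 3 shows that Gleason complete flows satisfy $(*)$. This follows from a known characterization of these flows ([Z2]; see also [LT, §3]). We prove it directly from the definition so that the proof of Theorem A is self-contained.

None of the tools in stages 1–3 is used. The argument also gives a pointwise criterion for continuity that does not require $X$ to be compact (Theorem B in Section 4).

### Two standard facts

Let $X$ be a $G$-space and let $K\subseteq G$ be compact.

**(a)** If $D\subseteq X$ is closed, then $KD$ is closed.

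**(b)** If $y\notin F(K)$, then $y$ has an open neighbourhood $B$ with $KB\cap B=\emptyset$.

Both follow from the tube lemma, by which $\{z:Kz\subseteq Q\}$ is open whenever $Q$ is open. For (a), note that $X\setminus KD=\{z:K^{-1}z\subseteq X\setminus D\}$. For (b), take disjoint open sets $P\ni y$ and $Q\supseteq Ky$, and put $B=P\cap\{z:Kz\subseteq Q\}$.

By (b), $F(K)$ is always closed. Hence the stabilizer map is continuous at $x$ if and only if $F(O)$ is a neighbourhood of $x$ for every open $O\subseteq G$ with $x\in F(O)$.

## 2. The main argument

**Proposition 1.** *Let $G$ be a locally compact group and let $X$ be a $G$-space satisfying $(*)$. Then the stabilizer map is continuous.*

*Proof.* Let $O'\subseteq G$ be open and let $x\in F(O')$. Choose an open set $O$ that meets $G_x$ and has compact closure contained in $O'$. Put $K=\overline O\cup\overline O^{\,-1}$. Then $K$ is compact and symmetric, and
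$$x\in F(O)\subseteq F(K)=F(\overline O)\subseteq F(O').$$
It suffices to show that $F(K)$ is a neighbourhood of $x$.

*Step 1: localize.* Since $G_{hx}=hG_xh^{-1}$, the set
$$\Omega=\{h\in G:hx\in F(O)\}=\bigcup_{g\in G_x}\{h\in G:hgh^{-1}\in O\}$$
is open. Therefore $Kx\setminus F(O)=(K\setminus\Omega)x$ is compact. It does not contain $x$, so it is disjoint from the closure of some open neighbourhood $N$ of $x$. That is,
$$\overline N\cap Kx\subseteq F(O).\tag{1}$$

*Step 2: take a maximal set.* By Zorn's lemma, there is a maximal open set $U\subseteq N$, possibly empty, with $KU\cap U=\emptyset$. (This condition passes to unions of chains, because a violation involves only two points.) As $O\subseteq K$, property $(*)$ shows that $\overline U$ misses $F(O)$. By (1),
$$\overline U\cap Kx=\emptyset .\tag{2}$$
Since $x\in Kx$ and $K=K^{-1}$, it follows that $x\notin\overline U$ and $x\notin K\overline U$. So, by (a),
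$$N'=N\setminus(\overline U\cup K\overline U)$$
is an open neighbourhood of $x$.

*Step 3: $N'\subseteq F(K)$.* Otherwise, (b) gives a nonempty open set $B\subseteq N'$ with $KB\cap B=\emptyset$. We have $KU\cap B=\emptyset$ by the definition of $N'$, and hence $KB\cap U=\emptyset$ because $K$ is symmetric. Thus
$$K(U\cup B)\cap(U\cup B)=\emptyset .$$
Since $U\subsetneq U\cup B\subseteq N$, this contradicts the maximality of $U$. ∎

## 3. Gleason complete flows satisfy $(*)$

We use the classical Gleason cover of a compact space $X$ ([G]; see also [PW, Chapter 6]). Let $E$ be the set of maximal filters of nonempty open subsets of $X$. We need the following standard facts, which involve no group.

- An open set belongs to $p\in E$ if and only if it meets every member of $p$.
- The sets $[A]=\{p\in E:A\in p\}$, for $A\subseteq X$ open, form a base for a compact Hausdorff topology on $E$. (This is the Stone space of the algebra of regular open subsets of $X$.)
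- Each $p\in E$ converges to a unique point $\pi(p)\in X$. The map $\pi\colon E\to X$ is continuous, and for every open $A$ we have $\pi^{-1}(A)\subseteq[A]$ and $\pi([A])=\overline A$.

If $X$ is a $G$-flow, then $G$ acts on $E$ by $gp=\{gA:A\in p\}$, and $\pi$ is equivariant. This action need not be jointly continuous, so we pass to a quotient. The quotient is a form of Zucker's near-ultrafilter space [Z1], constructed in the manner of Samuel [S].

**Lemma 2** (cf. [Z2]). *Let $G$ be a topological group and let $X$ be a Gleason complete $G$-flow. If $A,B\subseteq X$ are open and $\overline A\cap\overline B\ne\emptyset$, then $VA\cap B\neq\emptyset$ for every neighbourhood $V$ of $1_G$.*

*Proof.* Throughout, $V$ and $W$ denote open neighbourhoods of $1_G$. For $p,q\in E$, define
$$p\sim q\iff VP\cap Q\ne\emptyset\ \text{ for all }P\in p,\ Q\in q\text{ and all }V.$$
Equivalently, $VP\in q$ for all $P\in p$ and all $V$. The first form shows that $\sim$ is reflexive, symmetric (replace $V$ by $V^{-1}$) and $G$-invariant (conjugate $V$). The second form shows that it is transitive (choose $W$ with $W^2\subseteq V$). Let $\theta\colon E\to Y=E/{\sim}$ be the quotient map.

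*The quotient $Y$ is a $G$-flow.* The set
$$R=\{(g,p,q)\in G\times E\times E:gp\sim q\}$$
is closed. Indeed, if $gp\not\sim q$, then $VgP\cap Q=\emptyset$ for some $P\in p$, $Q\in q$ and $V$, and the neighbourhood $Vg\times[P]\times[Q]$ of $(g,p,q)$ misses $R$. In particular $\sim$ is closed, so $Y$ is compact Hausdorff.

Now let $g_i\to g$ in $G$ and $\theta(p_i)\to y$ in $Y$. Every subnet has a further subnet along which $p_i\to p$ and $g_ip_i\to q$ for some $p,q\in E$. Then $\theta(p)=y$, and $gp\sim q$ because $R$ is closed. So $g_i\theta(p_i)\to\theta(q)=gy$ along this further subnet. Hence the action on $Y$ is jointly continuous.

*The flow $Y$ is an irreducible extension of $X$.* If $\pi(p)\ne\pi(q)$, continuity of the action on $X$ gives open sets $P\ni\pi(p)$, $Q\ni\pi(q)$ and some $V$ with $VP\cap Q=\emptyset$. Thus $p\not\sim q$. It follows that $\pi=\rho\circ\theta$ for a continuous equivariant surjection $\rho\colon Y\to X$.

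If $T\subseteq Y$ is open and nonempty, then $\theta^{-1}(T)\supseteq[P]\supseteq\pi^{-1}(P)$ for some nonempty open $P\subseteq X$. So $T\supseteq\rho^{-1}(P)$, and $\rho$ is irreducible.

*Conclusion.* Since $X$ is Gleason complete, $\rho$ is injective. Given $x\in\overline A\cap\overline B$, choose $p\in[A]$ and $q\in[B]$ with $\pi(p)=\pi(q)=x$. Then $p\sim q$, so $VA\cap B\ne\emptyset$ for all $V$. ∎

**Proof of Theorem A.** By Proposition 1, it suffices to verify $(*)$. Let $O\subseteq G$ and $U\subseteq X$ be open, and suppose that some $g\in O$ fixes a point $x\in\overline U$. Then $x\in\overline{gU}\cap\overline U$. Lemma 2, applied with $A=gU$, $B=U$ and $V=Og^{-1}$, gives $OU\cap U\neq\emptyset$. ∎

## 4. A pointwise criterion

This section is not needed for Theorem A. It shows that $(*)$ is also necessary for continuity, and that the equivalence holds point by point.

**Theorem B.** *Let $G$ be a locally compact group, let $X$ be any $G$-space, and let $x\in X$. The following are equivalent.*

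*(i) The stabilizer map is continuous at $x$.*

*(ii) $OU\cap U\ne\emptyset$ for every open $U\subseteq X$ with $x\in\overline U$ and every open $O\subseteq G$ that meets $G_x$.*

*In particular, the stabilizer map is continuous on $X$ if and only if $(*)$ holds.*

*Proof.* Assume (i), and let $U$ and $O$ be as in (ii). Then $F(O)$ is a neighbourhood of $x$, so it contains a point $y\in U$. This point lies in $OU\cap U$.

Assume (ii). Replacing $U$ and $O$ by $h^{-1}U$ and $h^{-1}Oh$, we see that (ii) also holds at $hx$ for every $h\in G$. So for open $O$ and $U$,
$$OU\cap U=\emptyset\ \Longrightarrow\ \overline U\cap F(O)\cap Gx=\emptyset .$$
The proof of Proposition 1 uses $(*)$ only to pass from (1) to (2), and this weaker implication suffices for that step. The same proof therefore gives (i). ∎

The two classical special cases follow from Proposition 1 directly, without the construction in Section 3.

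**Frolík's theorem.** In an extremally disconnected space, disjoint open sets have disjoint closures. So the $\mathbb Z$-action generated by a homeomorphism satisfies $(*)$, and the fixed point set of the homeomorphism is open.

**Veech's theorem.** Let $G$ be locally compact and let $X$ be its greatest ambit. Then $G$ is dense in $X$, and every bounded right uniformly continuous function on $G$ extends continuously to $X$. Suppose that $A,B\subseteq X$ are open and $VA\cap B=\emptyset$ for some neighbourhood $V$ of $1_G$. The sets $A\cap G$ and $B\cap G$ are then uniformly separated, so some such function equals $0$ on the first and $1$ on the second. Hence $\overline A\cap\overline B=\emptyset$.

Thus $X$ satisfies the conclusion of Lemma 2, and therefore $(*)$. By Proposition 1, the set $F(G\setminus\{1_G\})$ is open. It misses the dense subset $G$, so it is empty, and the action is free.
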